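\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[textwidth=460pt,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\heff}{\mathbf{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nm}[1]{\|#1\|}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large Uniform bounds and unconditional convergence of the\\ Gauss--Seidel projection method for the Landau--Lifshitz equation}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

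\begin{center}
\begin{minipage}{0.85\textwidth}\small
\textbf{Abstract.} We study the Gauss--Seidel projection method for the Landau--Lifshitz equation of micromagnetics, introduced in [\emph{X.-P.~Wang, C.~J.~Garc\'ia-Cervera, W.~E; J.~Comput.\ Phys.\ 171:357--372, 2001}]. The method only solves scalar linear equations with constant coefficients and is observed to be stable for large time steps, but to our knowledge its convergence has not been proved. We show that it converges to strong solutions in $3D$ for every positive damping parameter, with no relation between the time step $\tau$ and the mesh size $h$. The error is $\mathcal O(\tau+h^2)$ for solutions in $L^\infty(H^3)$. The stray field of a cuboid is covered with an arbitrarily small loss in the exponent. We also show that without damping the method is linearly unstable at a periodic spin wave, even if $\tau$ is a fixed small multiple of $h^2$.
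\end{minipage}
\end{center}

\section{Introduction}

Below its Curie temperature a ferromagnet carries a magnetization of fixed length. Its direction $m=m(x,t)\in\R^3$, $|m|=1$, precesses around an effective field $\heff$ and relaxes towards it. For a body $\D\subset\R^3$, and in suitable units, this is described by the Landau--Lifshitz equation \cite{LL}
\begin{equation}\label{LL}
\begin{aligned}
\partial_t m&=-m\times\heff-\alpha\, m\times(m\times\heff),\qquad \heff=\Delta m+\B m+f &&\text{in }\D\times(0,T),\\
\partial_\nu m&=0\quad\text{on }\partial\D\times(0,T),\qquad m(\cdot,0)=m_0 &&\text{in }\D.
\end{aligned}
\end{equation}
Here $\Delta m$ is the exchange field, $f$ is an applied field, and the linear operator $\B$ accounts for the crystalline anisotropy and the nonlocal stray field. The damping parameter $\alpha$ is small in real materials, often about $10^{-2}$. The dominant term is therefore the quasilinear dispersive term $m\times\Delta m$.

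Surveys of numerical methods for \eqref{LL} can be found in \cite{Cim,KP}. Convergence to weak solutions is known for the midpoint scheme \cite{BP} and the tangent plane scheme \cite{Alo}. Error estimates for smooth solutions are available for several linearly implicit methods \cite{AFKL,AGS,CWX,Gao}. All these methods solve a coupled system for the components of $m$, with coefficients that change in every step. A constant coefficient scheme with an explicit precession term was analyzed in \cite{CCWX}, under the assumption that $\alpha$ is large. For the normalization step that restores $|m|=1$ we also refer to \cite{EW,GLW}.

The Gauss--Seidel projection method (GSPM) of Wang, Garc\'ia-Cervera and E \cite{WGE} needs neither coupled systems nor large damping. It updates the three components one after the other, then takes a heat step and normalizes. One time step costs seven scalar solves, each of which can be done by a fast cosine transform. The method and its later variants \cite{GE,LXDCW} are widely used in micromagnetic simulations and are usually described as unconditionally stable. The evidence for this is numerical. We are not aware of a convergence proof for the GSPM, with or without a condition on $\tau$ and $h$.

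There are two obstacles. First, the sweep does not respect the skew symmetry of the cross product, so the usual energy argument leaves terms that a small damping cannot absorb. Second, the sweep and the normalization are nonlinear, and one has to know that the error is small in $L^\infty\cap W^{1,3}$. If this is deduced from an $L^2$-error of size $\tau+h^2$ by an inverse inequality, one needs $\tau=o(h^{3/2})$. This excludes the large steps for which the method was designed.

For the second obstacle we use the smoothing of the implicit solves. The argument resembles that of D\"oding and Henning \cite{DH}, who adapted the error splitting of Li and Sun \cite{LS} to Galerkin time stepping for the Gross--Pitaevskii equation. They bound the temporal part of the error in $H^2$, at the price of a power of $\tau$, and apply the inverse inequality to the spatial part alone. The resulting maximum norm bound is crude, but it only serves to control the nonlinearity, and the rate comes from a separate estimate. We apply a resolvent estimate directly on the grid, which spares us a regularity theory for the time-discrete GSPM. This estimate is equivalent to a case distinction on the ratio of the step sizes, as in \cite{SW}.

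For the first obstacle we construct a quadratic form in the variable $m\times e$, where $e$ is the error. It is equivalent to the squared $L^2$-norm. Up to commutators it is conserved by the linearized sweep, unaffected by the linearized normalization, and strictly decreased by the heat step. It plays the same role as the modified energy of the symplectic Euler method for an oscillator \cite{HLW}. Any positive damping absorbs the commutators. Without damping they accumulate, and we show that the method is then not stable.

Section~\ref{sec:prelim} contains the assumptions, and section~\ref{sec:main} the method and the results. In section~\ref{sec:reform} we rewrite the method and collect estimates for grid functions. The quadratic form is studied in section~\ref{sec:stab} and the error of one step in section~\ref{sec:step}. Section~\ref{sec:proof} proves convergence, and section~\ref{sec:undamped} treats the undamped case.

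\section{Preliminaries}\label{sec:prelim}

We write $(\cdot,\cdot)$ and $\nm\cdot$ for the inner product and norm of $L^2(\D)$, and use the same symbols for scalar, vector and matrix fields. For $a\in\R^3$ let $A(a)$ be the matrix of $z\mapsto a\times z$ and $L(a)$ its strictly lower triangular part:
\[
L(a)=\begin{pmatrix}0&0&0\\ a_3&0&0\\ -a_2&a_1&0\end{pmatrix},\qquad A(a)=L(a)-L(a)^\top .
\]
We put $\Pi(a)=I-aa^\top$ and $\Phi(a)=\alpha\Pi(a)-A(a)$, so that \eqref{LL} reads $\partial_tm=\Phi(m)\heff$. For $|a|=1$ we have $A\Pi=\Pi A=A$ and $A^2=-\Pi$, and $L(a)$ has Frobenius norm one. Our assumptions on the problem are as follows.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\D\subset\R^3$ is a cuboid, $\alpha>0$, and $\gamma\in(\frac12,1]$.
\item\label{A2} $\B$ is bounded and self-adjoint on $L^2(\D)^3$ and bounded on $H^\gamma(\D)^3$. Moreover, $f\in W^{1,\infty}(0,T;H^\gamma(\D)^3)$.
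\item\label{A3} Problem \eqref{LL} has a solution $m\in L^\infty(0,T;H^{2+\gamma}(\D)^3)$ with $|m|=1$.
\end{enumerate}
Since $\gamma>\frac12$, the gradient of $m$ is bounded. Hence $\heff$ and $\partial_tm$ belong to $L^\infty(0,T;H^\gamma)$, and by weak continuity the bound in \ref{A3} holds at every time. No further regularity in time is assumed.

In the physical model $\B=\B_a+\B_s$. The anisotropy $\B_a$ is a constant symmetric matrix and satisfies \ref{A2} with $\gamma=1$. The stray field is $\B_sm=-\nabla\phi|_\D$, where $\Delta\phi=\operatorname{div}(1_\D m)$ in $\R^3$ and $\nabla\phi\in L^2(\R^3)$. It has logarithmic singularities at edges of $\D$ even for constant $m$. This is why we allow $\gamma<1$.

\begin{lemma}\label{stray}
The operator $\B_s$ satisfies \ref{A2} for every $\gamma\in(\frac12,1)$.
\end{lemma}

We postpone the proof to the appendix.

\section{Numerical discretization and main results}\label{sec:main}

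\textit{Space discretization.} We use cell-centred finite differences.
\begin{enumerate}[label=(A\arabic*),start=4]
\item\label{A4} $\D$ is divided by a uniform Cartesian grid into cells of bounded aspect ratio and diameter $h$.
\end{enumerate}
Grid functions are identified with cellwise constant functions, and $P_h$ is the cell average. By $\nabla_hv$ we denote the difference quotients of $v$ across the interior faces. In $L^p$-norms each face is weighted with the cell volume. The seven-point Neumann Laplacian is given by $(\Delta_hv,\varphi)=-(\nabla_hv,\nabla_h\varphi)$.

\medskip
\textit{Time discretization.} Let $t_n=n\tau$ and
\[
G=(I-\tau\Delta_h)^{-1},\qquad G_\alpha=(I-\alpha\tau\Delta_h)^{-1}.
\]
Implementations differ in how often they update the lower order field within a step. To cover these choices we fix arbitrary bounded operators $\B_1,\B_2,\B_3$ on $L^2(\D)^3$.

\begin{definition}[Gauss--Seidel projection method]
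Let $m_h^0$ consist of the values of $m_0$ at the cell centres. Given $v=m_h^n$, compute successively
\begin{equation}\label{sweep}
v_1^*=v_1+g_2v_3-g_3v_2,\qquad v_2^*=v_2+g_3v_1^*-g_1^*v_3,\qquad v_3^*=v_3+g_1^*v_2^*-g_2^*v_1^*,
\end{equation}
where $g_i=G(v_i+\tau f_i^{(0)})$ and $g_i^*=G(v_i^*+\tau f_i^{(i)})$, and then
\begin{equation}\label{heat}
v^{**}=G_\alpha\big(v^*+\alpha\tau f^{(3)}\big),\qquad m_h^{n+1}=v^{**}/|v^{**}|.
\end{equation}
Here $f^{(0)}=P_h(\B v+f(t_n))$ and $f^{(j)}=f^{(0)}+P_h\B_jd^{(j)}$, where $d^{(j)}$ consists of the first $j$ components of $v^*-v$, completed by zeros.
\end{definition}

With $\B_1=\B_2=0$ and $\B_3=\B_a$ the stray field is computed once per step, as in \cite{WGE}. With $\B_j=\B$ it is updated during the sweep, cf.\ \cite{GE}. Our main result is the following.

\begin{theorem}\label{main}
Assume \ref{A1}--\ref{A4}. There are $C,\tau_0,h_0>0$ such that for all $0<\tau<\tau_0$ and all $0<h<h_0$ the iterates $m_h^n$ are well defined for $t_n\le T$. The errors $E^n=m_h^n-P_hm(t_n)$ satisfy the uniform bound
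\begin{equation}\label{mainsup}
\max_{t_n\le T}\big(\nm{E^n}_{L^\infty}+\nm{\nabla_hE^n}_{L^3}\big)\le C(\tau+h^2)^{(2\gamma-1)/4}
\end{equation}
and the estimate
\begin{equation}\label{mainL2}
\max_{t_n\le T}\nm{E^n}+\Big(\tau\sum_{t_n\le T}\nm{\nabla_hE^n}^2\Big)^{1/2}\le C(\tau+h^2)^{(1+\gamma)/2}.
\end{equation}
\end{theorem}

The constants depend on $\alpha$, $T$ and the other quantities in the assumptions, and on the norms of the $\B_j$. The proof is completed in section~\ref{sec:proof}. Together with Lemma~\ref{stray} the theorem gives the following rates.

\begin{corollary}
Let $\D$ be a cuboid, let $\alpha>0$, let $f$ be smooth and assume \ref{A4}. For all sufficiently small $\tau$ and $h$:
\begin{enumerate}[label=\roman*)]
\item If $\B=\B_a$ and $m\in L^\infty(0,T;H^3)$, the left side of \eqref{mainL2} is at most $C(\tau+h^2)$.
\item If $\B=\B_a+\B_s$ and $m\in L^\infty(0,T;H^{3-2\epsilon})$ with $0<\epsilon<\frac14$, it is at most $C(\tau+h^2)^{1-\epsilon}$.
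\end{enumerate}
\end{corollary}

The second result concerns $\alpha=0$. We state it on a periodic grid in one space dimension.

\begin{theorem}\label{unstable}
Let $\D=\R/2\pi\mathbb Z$, $\alpha=0$, $\B=\B_j=0$ and $f=(0,0,-\frac12)$. Fix $\nu_0,T>0$. For all sufficiently small $\tau$ and all $h\le\nu_0\sqrt\tau$, the method has a fixed point
\[
u(x)=(\sin\vartheta\cos x,\ \sin\vartheta\sin x,\ \cos\vartheta),\qquad\cos\vartheta=\tfrac12+\mathcal O(\tau).
\]
The derivative $\mathcal T$ of one time step at $u$, acting on grid functions that are pointwise orthogonal to $u$, satisfies
\[
\max_{t_n\le T}\nm{\mathcal T^n}_{L^2\to L^2}\ge c\,\tau^{-1/2}
\]
with $c>0$ independent of $\tau$ and $h$.
\end{theorem}

\begin{remark}
This growth is caused by the scheme. For $\cos\vartheta=\frac12$ the field $u$ is a stationary solution of the differential equation. Tangential solutions of the linearized equation satisfy $\frac12\frac{d}{dt}\nm e^2=(e',e\times u')\le\nm e^2$, because $e\times u'$ is parallel to $u$ and $u\cdot e'=-u'\cdot e$. Theorem~\ref{unstable} is a statement about linear stability. It does not assert divergence for a fixed initial value.
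\end{remark}

\section{Reformulation of the method and discrete estimates}\label{sec:reform}

Up to the end of section~\ref{sec:proof} we assume \ref{A1}--\ref{A4} and write
\[
\mu=\tau+h^2\le1,\qquad \sigma=\tfrac12(1+\gamma)\in(\tfrac34,1],\qquad \Lambda=I-G=-\tau G\Delta_h .
\]
The operator $\Lambda$ is self-adjoint with spectrum in $[0,1]$ and acts componentwise. Constants $c,C>0$ do not depend on $\tau$, $h$ and $n$.

Consider one step with $v=m_h^n$, and put
\[
w_h=\Delta_hv+f^{(0)},\qquad k=\tau Gw_h,\qquad d=v^*-v,\qquad b=v^{**}-v.
\]
Then $g_i=v_i+k_i$ and $g_i^*=v_i^*+k_i^*$ with $k_i^*=k_i-\Lambda d_i+\tau G(P_h\B_id^{(i)})_i$. Thus \eqref{sweep} becomes
\begin{equation}\label{incr}
d_1=k_2v_3-k_3v_2,\qquad d_2=k_3v_1^*-k_1^*v_3,\qquad d_3=k_1^*v_2^*-k_2^*v_1^* .
\end{equation}
We define the strictly lower triangular linear operator
\[
Qz=\big(0,\ k_3z_1,\ k_1z_2-k_2z_1-d_2\Lambda z_1+d_1\Lambda z_2\big)
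\]
and $\tilde N=I-L(v)\Lambda-Q$. Expanding \eqref{incr} and using \eqref{heat} gives
\begin{equation}\label{reform}
\tilde Nd=-\tau A(v)Gw_h+\tau p,\qquad b=G_\alpha\big(d+\alpha\tau w_h+\alpha\tau P_h\B_3d\big),
\end{equation}
where $p$ collects the terms with $\B_1,\B_2$ and satisfies $\nm p\le C(1+\nm d_{L^\infty})\nm d$.

For grid functions we use the norms
\[
\nm v_s=\nm{(I-\Delta_h)^{s/2}v},\qquad \nm v_*=\nm v_{L^\infty}+\nm{\nabla_hv}_{L^3},\qquad [v]^2=(\Lambda v,v)+\tau\nm v^2 .
\]
The following inequalities are standard:
\begin{gather}
\nm v_{L^6}\le C\nm v_1,\qquad \nm v_{L^3}\le C\nm v_{1/2},\qquad \nm v_*\le C\nm v^{1/4}\nm v_2^{3/4},\label{sob}\\
\nm v_s\le Ch^{r-s}\nm v_r\quad(r\le s),\label{inv}\\
\nm{P_h\eta}_s+h^{-s}\nm{\eta-P_h\eta}\le C\nm\eta_{H^s}\quad(0\le s\le1).\label{proj}
\end{gather}
For \eqref{sob}, extend $v$ to a periodic grid by even reflection. The first bound is Sobolev's inequality for the multilinear interpolant, and the second follows by interpolation. Both parts of $\nm v_*$ are at most $C\nm v_1^{1/2}\nm v_2^{1/2}$: for the maximum norm split the discrete Fourier series, and for the gradient apply the first bound to $\nabla_hv$. Estimate \eqref{proj} follows by interpolation between $s=0$ and $s=1$.

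The discrete product rule, H\"older's inequality and \eqref{sob}, followed by duality and interpolation, give
\begin{equation}\label{prod}
\nm{av}_s\le C\nm a_*\nm v_s\ \ (|s|\le1),\qquad \nm{av}_{-1}\le C\nm a\,\nm v_\gamma,\qquad\nm{av}_*\le C\nm a_*\nm v_* .
\end{equation}

We call a linear operator \emph{tame} if it is bounded in $\nm\cdot_s$ for all $|s|\le1$, uniformly in $\tau,h,n$. Sums, products and adjoints of tame operators are tame. So are uniformly bounded functions of $\Delta_h$ and multiplications by fields with $\nm a_*\le C$.

Part i) of the next lemma is the estimate that removes the coupling between $\tau$ and $h$.

\begin{lemma}\label{resolv}
Let $R\in\{G,G_\alpha\}$ and let $S$ be tame.
\begin{enumerate}[label=\roman*)]
\item If $v=v'+v''$, then $\nm{Rv}_*\le C(\tau^{-3/4}\nm{v'}+h^{-3/2}\nm{v''})$. In particular $\nm{Rv}_*\le C\mu^{-3/4}\nm v$.
\item $\nm{\Lambda v}+\sqrt\tau\nm{Rv}_1\le C[v]$, \ $[v]\le2\tau^{s/2}\nm v_s$ for $0\le s\le1$, \ and $\nm{\Lambda v}_{-1}\le\tau^\sigma\nm v_\gamma$.
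\item $[Sv]\le C[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The operator $R$ is a contraction in $L^2$. Its definition gives $\nm{Rv'}_2\le C\tau^{-1}\nm{v'}$, and \eqref{inv} gives $\nm{Rv''}_2\le Ch^{-2}\nm{v''}$. Now use \eqref{sob}. For the last claim take $v'=\tau v/\mu$ and $v''=h^2v/\mu$.

ii) On an eigenfunction of $-\Delta_h$ with eigenvalue $\xi$, the operator $\Lambda$ acts as $\lambda=\tau\xi/(1+\tau\xi)$. The claims follow from $\lambda\le(\tau\xi)^s$ for $0\le s\le1$ and from $\tau\xi(1+\alpha\tau\xi)^{-2}\le C\lambda$, which also holds with $1$ in place of $\alpha$.

iii) By ii), $[Sv]\le2\nm{S\Lambda v}+2\sqrt\tau\nm{SGv}_1\le C[v]$.
\end{proof}

\section{Stability of the linearized sweep}\label{sec:stab}

In this section $u$ is a grid function with $|u|=1$ and $\nm{\nabla_hu}_{L^\infty}\le C$. We write $A=A(u)$ and $L=L(u)$, and define
\[
N=I-L\Lambda,\qquad M=N^*N^{-1},\qquad q(y)=(N^{-1}y,y).
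\]
Since $L\Lambda$ is strictly lower triangular, $N^{-1}=I+L\Lambda+(L\Lambda)^2$. Hence $N^{\pm1}$ and $M^{\pm1}$ are tame. As we shall see, one time step acts on $y=u\times e$ essentially as $G_\alpha M$.

\begin{lemma}\label{form}
For all $y$ we have $\frac1{48}\nm y^2\le q(y)\le3\nm y^2$ and $q(My)=q(y)$.
\end{lemma}

\begin{proof}
The upper bound holds because $L\Lambda$ is a contraction. Let $z=N^{-1}y$ and $a_i=\nm{z_i}$, so that $q(y)=|a|^2-(L\Lambda z,z)$. The first row and the last column of $L$ vanish, and its Frobenius norm is one. This gives the two bounds
\begin{align*}
(L\Lambda z,z)&\le(a_1^2+a_2^2)^{1/2}(a_2^2+a_3^2)^{1/2}\le|a|^2-\tfrac12(a_1^2+a_3^2),\\
(L\Lambda z,z)&\le a_1a_2+a_1a_3+a_2a_3\le|a|^2-\tfrac12(a_1-a_2)^2 .
\end{align*}
Their mean yields $q(y)\ge\frac14(a_1^2+a_3^2+(a_1-a_2)^2)\ge\frac1{12}\nm z^2$, and $\nm y\le2\nm z$. Finally, $q(My)=(N^{-1}N^*z,N^*z)=(N^*z,z)=q(y)$.
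\end{proof}

We call an operator $R$ \emph{negligible} if
\[
|(Rv,\varphi)|\le C\tau\big(\nm v_1\nm\varphi+\nm v\nm\varphi_1\big)\quad\text{for all }v,\varphi,
\]
and we write $S\simeq S'$ if $S-S'$ is negligible. A negligible operator remains negligible when it is multiplied on either side by a tame one.

\begin{lemma}\label{comm}
Let $\psi$ be holomorphic near $[0,1]$. Then $\psi(\Lambda)$ commutes with $L$, $L^\top$, $A$ and $N^{-1}$ up to negligible operators. Moreover,
\begin{equation}\label{intertwine}
AG_\alpha(I+N^{-1}A\Lambda)\simeq G_\alpha MA .
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ be a component of $u$, and let $\bar v$ denote the mean of the two values of $v$ at a face. Then
\[
\big((a\Delta_h-\Delta_ha)v,\varphi\big)=(\nabla_ha,\ \bar v\,\nabla_h\varphi-\bar\varphi\,\nabla_hv).
\]
Hence $R=a\Lambda-\Lambda a=-\tau G(a\Delta_h-\Delta_ha)G$ is negligible. So is
\[
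a\psi(\Lambda)-\psi(\Lambda)a=\frac1{2\pi\ii}\oint\psi(\zeta)(\zeta-\Lambda)^{-1}R(\zeta-\Lambda)^{-1}\,d\zeta,
\]
because the resolvents are uniformly tame on a fixed contour around $[0,1]$. This proves the first claim. It applies to $G_\alpha=\psi_\alpha(\Lambda)$, where $\psi_\alpha(\lambda)=(1-\lambda)/(1-\lambda+\alpha\lambda)$. Therefore the left side of \eqref{intertwine} is equivalent to $G_\alpha(N+A\Lambda)N^{-1}A$. It remains to note that $N+A\Lambda=I-L^\top\Lambda\simeq N^*$.
\end{proof}

\begin{lemma}\label{diss}
For all $y$ we have $q(G_\alpha My)+c[y]^2\le q(y)+C\tau\nm y_1\nm y$.
\end{lemma}

\begin{proof}
We have $1-\psi_\alpha(\lambda)^2=\lambda\chi(\lambda)^2$ with
\[
\chi(\lambda)=\frac{\sqrt{\alpha(2-2\lambda+\alpha\lambda)}}{1-\lambda+\alpha\lambda}.
\]
This function is positive on $[0,1]$ and holomorphic nearby. By Lemma~\ref{comm},
\[
N^{-1}-G_\alpha N^{-1}G_\alpha\simeq\chi(\Lambda)\Lambda N^{-1}\chi(\Lambda).
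\]
Put $z=N^{-1}\chi(\Lambda)My$. We evaluate the quadratic forms of both sides at $My$ and use $q(My)=q(y)$. This gives
\[
q(y)-q(G_\alpha My)\ge(\Lambda z,Nz)-C\tau\nm y_1\nm y .
\]
For $a\in\R^3$ we have $|a\cdot La|\le(a_1^2a_2^2+a_1^2a_3^2+a_2^2a_3^2)^{1/2}\le|a|^2/\sqrt3$. Consequently,
\[
(\Lambda z,Nz)=(\Lambda z,z)-(\Lambda z,L\Lambda z)\ge(1-3^{-1/2})(\Lambda z,z)\ge c[z]^2-C\tau\nm y^2 .
\]
The map $z\mapsto y$ is tame, so $[y]\le C[z]$ by Lemma~\ref{resolv}\,iii).
\end{proof}

\begin{remark}
The order of the updates matters here. If all three components are updated simultaneously, a Fourier mode with $\Lambda=\frac12$ around a constant state is amplified by $\sqrt5/(2+2\alpha)$ in each step. This exceeds one for $\alpha\le0.1$.
\end{remark}

\section{Error analysis of a single time step}\label{sec:step}

\subsection{The comparison field}

Under \ref{A3}, point values of $\partial_tm$ need not exist. We therefore compare the numerical solution with normalized cell averages:
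\[
u=\frac{P_hm}{|P_hm|},\qquad F=P_h(\B u+f),\qquad w=\Delta_hu+F .
\]
A superscript $n$ denotes the value at $t_n$.

\begin{lemma}\label{consist}
For small $h$ we have, uniformly in time,
\begin{gather}
\nm{u-P_hm}_{L^\infty}+\nm{u-P_hm}_1\le Ch^2,\label{c1}\\
\nm{\nabla_hu}_{L^\infty}+\nm u_{2+\gamma}+\nm F_\gamma+\nm w_\gamma+\nm{\partial_tu}_\gamma\le C,\label{c2}\\
\nm{u^{n+1}-u^n-\tau\Phi(u^n)w^n}_{-1}\le C\tau\mu^\sigma.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
Let $z=m-P_hm$ and $V=1-|P_hm|^2=P_h|z|^2$. Then $|z|\le Ch$ and $V\le Ch^2$. For neighbouring cells $K$ and $K'=K+\ell$, Poincar\'e's inequality applied to $m(\cdot+\ell)-m$ gives
\[
\nm{z(\cdot+\ell)-z}_{L^2(K)}\le Ch^2|m|_{H^2(K\cup K')}.
\]
Hence $\nm{\nabla_hV}\le Ch^2$. Since $u=(1-V)^{-1/2}P_hm$ and $\nabla_hP_hm$ is bounded, we obtain \eqref{c1} and the first bound in \eqref{c2}.

Next we show that
\begin{equation}\label{c4}
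\nm{\Delta_hu-P_h\Delta m}_{-1}+\nm{F-P_h(\B m+f)}_{-1}\le Ch^{1+\gamma}.
\end{equation}
By \eqref{c1} we may replace $u$ by $P_hm$. The divergence theorem and the boundary condition give $(P_h\Delta m-\Delta_hP_hm,\varphi)=(\varrho,\nabla_h\varphi)$. Here $\varrho$ is the difference, on each interior face, between $\nabla_hP_hm$ and the mean of the normal derivative of $m$. It vanishes for quadratic polynomials. The Bramble--Hilbert lemma gives $\nm\varrho\le Ch^{s-1}\nm m_{H^s}$ for $s=2,3$, and interpolation gives the same for $s=2+\gamma$.

For the second term in \eqref{c4}, let $\tilde\varphi$ be the multilinear interpolant of the reflected grid function $\varphi$, so that $\nm{\tilde\varphi}_{H^1}+h^{-1}\nm{\varphi-\tilde\varphi}\le C\nm\varphi_1$. By \ref{A2} and \eqref{proj},
\[
|(\B z,\varphi)|=\big|(z,\B(\varphi-\tilde\varphi))+(z,(I-P_h)\B\tilde\varphi)\big|\le Ch^{1+\gamma}\nm\varphi_1 .
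\]
This proves \eqref{c4}. With \eqref{inv} and \eqref{proj} it follows that $\Delta_hu$ and $F$ are bounded in $\nm\cdot_\gamma$. The formula $\partial_tu=|P_hm|^{-1}\Pi(u)P_h\partial_tm$ and \eqref{prod} complete the proof of \eqref{c2}.

For $\Psi\in\{\Pi,\Phi\}$ and $\eta\in H^\gamma$ we have
\[
P_h(\Psi(m)\eta)-\Psi(u)P_h\eta=P_h\big((\Psi(m)-P_h\Psi(m))(\eta-P_h\eta)\big)+(P_h\Psi(m)-\Psi(u))P_h\eta .
\]
Taylor's formula and \eqref{c1} give $|P_h\Psi(m)-\Psi(u)|\le Ch^2$. So the right side has $L^2$-norm at most $Ch^{1+\gamma}\nm\eta_{H^\gamma}$. We use this for $(\Psi,\eta)=(\Pi,\partial_tm)$ and for $(\Psi,\eta)=(\Phi,\heff)$. In both cases $\Psi(m)\eta=\partial_tm$. Together with \eqref{c4} we find
\[
\nm{\partial_tu-\Phi(u)w}_{-1}\le Ch^{2\sigma}.
\]
For $t\in[t_n,t_{n+1}]$, interpolation and \eqref{c2} give
\[
\nm{u(t)-u^n}_1\le\nm{u(t)-u^n}_\gamma^\sigma\,\nm{u(t)-u^n}_{2+\gamma}^{1-\sigma}\le C\tau^\sigma .
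\]
Thus $\nm{w(t)-w^n}_{-1}\le C\tau^\sigma$, and by \eqref{prod} also $\nm{\Phi(u(t))w(t)-\Phi(u^n)w^n}_{-1}\le C\tau^\sigma$. Integration in time yields \eqref{c3}.
\end{proof}

\subsection{The error equation}

Let $e^n=m_h^n-u^n$. We analyze the step from $t_n$ to $t_{n+1}\le T$ under the hypothesis
\begin{equation}\label{hyp}
\nm{e^n}_*+\mu^{-3/4}\big(\nm{e^n}+\tau\big)\le\delta ,
\end{equation}
which will be verified in section~\ref{sec:proof}. The operators $A$, $\Pi$, $N$ and $M$ are formed with $u^n$.

\begin{lemma}\label{step}
There is $\delta_1\in(0,1]$ such that \eqref{hyp} with $\delta\le\delta_1$ implies $|v^{**}|\ge\frac12$ and
\begin{gather}
e^{n+1}=e^n+\Pi\big(G_\alpha-I+G_\alpha N^{-1}A\Lambda\big)e^n+\tau r^n,\qquad \nm{r^n}_{-1}\le C\big(\delta\nm{e^n}_1+\nm{e^n}+\mu^\sigma\big),\label{erreq}\\
\nm{e^{n+1}}+\mu^{3/4}\nm{e^{n+1}}_*\le C\big(\nm{e^n}+\tau\big),\qquad\nm{e^{n+1}}_*\le1,\label{smooth1}\\
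\tau\nm{e^{n+1}}_1^2\le C\big([e^n]^2+\tau^{1+2\sigma}\big).\label{smooth2}
\end{gather}
The constants do not depend on $\delta$.
\end{lemma}

\begin{proof}
We write $e=e^n$ and $\varepsilon=\nm e+\tau$, and use the notation of section~\ref{sec:reform}.

\emph{Step 1: the increments.} Call a grid function $a$ \emph{small} if $\nm a_*\le C\delta$ and $\nm a\le C\varepsilon$. By Lemma~\ref{resolv}\,i) and \eqref{hyp}, $Ga$ and $G_\alpha a$ are small as soon as $\nm a\le C\varepsilon$. Hence small functions remain small under $G$, $G_\alpha$ and $\Lambda$. They also remain small under multiplication by fields bounded in $\nm\cdot_*$, such as $v=u^n+e$. We have
\begin{equation}\label{field}
w_h=w^n+\Delta_he+P_h\B e .
\end{equation}
Therefore
\[
k=-\Lambda e+\tau G(w^n+P_h\B e)\quad\text{and}\quad\alpha\tau G_\alpha w_h=(G_\alpha-I)e+\alpha\tau G_\alpha(w^n+P_h\B e)
\]
are small. By \eqref{incr} and \eqref{reform}, so are $d_1,k_1^*,d_2,k_2^*,d_3$ and $b$, in this order. In particular $|v^{**}|\ge1-C\delta\ge\frac12$ if $\delta_1$ is small enough. Moreover $\nm p\le C\varepsilon$, and $\tilde N^{-1}$ is tame because its Neumann series has three terms.

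\emph{Step 2: the error equation.} Let $\mathsf n(a)=a/|a|$. Then $m_h^{n+1}-v=\tilde\Pi b$ with $\tilde\Pi=\int_0^1D\mathsf n(v+\theta b)\,d\theta$. Since $D\mathsf n(u^n)=\Pi$, Taylor's formula shows that $\tilde\Pi-\Pi$ is small. By \eqref{reform},
\[
m_h^{n+1}=v+\tau\tilde Kw_h+\tau p',\qquad \tilde K=\tilde\Pi G_\alpha\big(\alpha I-\tilde N^{-1}A(v)G\big),\qquad\nm{p'}\le C\varepsilon .
\]
Let $K=\Pi G_\alpha(\alpha I-N^{-1}AG)$. Then $\tau K\Delta_h=\Pi(G_\alpha-I+G_\alpha N^{-1}A\Lambda)$. In view of \eqref{field}, the identity in \eqref{erreq} holds with
\begin{align*}
r^n={}&(\tilde K-K)\Delta_he+(\tilde K-K)w^n+(K-\Phi(u^n))w^n\\
&+\big(\tilde KP_h\B e+p'\big)+\big(\Phi(u^n)w^n-\tau^{-1}(u^{n+1}-u^n)\big).
\end{align*}
We have $\tilde N^{-1}-N^{-1}=\tilde N^{-1}(L(e)\Lambda+Q)N^{-1}$ and $A(v)-A=A(e)$. Hence $\tilde K-K$ is a sum of a fixed number of operators $S_1aS_2$, where $S_1,S_2$ are tame and $a$ is a small matrix field. The first two estimates in \eqref{prod} give
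\[
\nm{(\tilde K-K)\Delta_he}_{-1}\le C\delta\nm e_1,\qquad\nm{(\tilde K-K)w^n}_{-1}\le C\varepsilon\nm{w^n}_\gamma\le C\varepsilon .
\]
Replacing $G$, $G_\alpha$ and $N^{-1}$ by $I$ turns $K$ into $\Phi(u^n)$. So $K-\Phi(u^n)$ is a sum of operators $S_1\Lambda S_2$ with tame factors. By Lemma~\ref{resolv}\,ii), the third term of $r^n$ is at most $C\tau^\sigma$ in $\nm\cdot_{-1}$. The fourth is at most $C\varepsilon$, and the last is covered by \eqref{c3}. As $\tau\le\mu^\sigma$, this proves \eqref{erreq}.

\emph{Step 3: smoothing.} By \eqref{heat}, $v^{**}-u^{n+1}=G_\alpha z$ with
\[
z=e+d-(u^{n+1}-u^n)+\alpha\tau(\Delta_hu^{n+1}+F^n)+\alpha\tau P_h(\B e+\B_3d).
\]
We insert \eqref{reform} and \eqref{field} for the summand $d$ and use \eqref{c2}. This gives
\[
z=\big(I+\tilde N^{-1}A(v)\Lambda\big)e+\tau z'+\tau z'',\qquad\nm{z'}_\gamma\le C,\quad\nm{z''}\le C\varepsilon .
\]
Thus $\nm z\le C\varepsilon$, and $[z]\le C([e]+\tau^{1+\gamma/2})$ by Lemma~\ref{resolv}\,ii) and iii). In particular $G_\alpha z$ is small, and
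\[
e^{n+1}=\mathsf n(u^{n+1}+G_\alpha z)-\mathsf n(u^{n+1})=Z\,G_\alpha z
\]
with a matrix field satisfying $\nm Z_*\le C$. Lemma~\ref{resolv}\,i) now gives \eqref{smooth1}, after decreasing $\delta_1$ if necessary. Lemma~\ref{resolv}\,ii) gives \eqref{smooth2}.
\end{proof}

\section{Proof of the uniform bounds and error estimates}\label{sec:proof}

Let $q_n$ be the quadratic form of section~\ref{sec:stab} for $u=u^n$, and put
\[
y^n=u^n\times e^n,\qquad\mathcal E_n=q_n(y^n).
\]
Both $u^n$ and $u^n+e^n$ have length one, so $u^n\cdot e^n=-\frac12|e^n|^2$. It follows that
\[
\big(I+\tfrac12u^n(e^n)^\top\big)e^n=-u^n\times y^n .
\]
The matrix on the left has determinant $1-\frac14|e^n|^2$. If $\nm{e^n}_*\le1$, each of $e^n$ and $y^n$ is therefore the image of the other under a tame operator. By Lemmas~\ref{resolv} and~\ref{form} we then have, with uniform constants,
\begin{equation}\label{equiv}
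\mathcal E_n\sim\nm{y^n}^2\sim\nm{e^n}^2,\qquad\nm{y^n}_1\sim\nm{e^n}_1,\qquad[y^n]\sim[e^n].
\end{equation}

\begin{lemma}\label{local}
There are $\delta_0\in(0,\delta_1]$ and $c_0>0$ such that \eqref{hyp} with $\delta=\delta_0$ implies
\[
\mathcal E_{n+1}+2c_0\tau\nm{e^{n+1}}_1^2\le(1+C\tau)\mathcal E_n+c_0\tau\nm{e^n}_1^2+C\tau\mu^{2\sigma}.
\]
\end{lemma}

\begin{proof}
Assume \eqref{hyp} with $\delta\le\delta_1$. By \eqref{smooth1}, the equivalences \eqref{equiv} hold for $n$ and $n+1$. We have $y^{n+1}=Ae^{n+1}+(u^{n+1}-u^n)\times e^{n+1}$. By \eqref{prod}, \eqref{c2} and \eqref{smooth1}, the last term is at most $C\tau(\nm{e^n}+\tau)$ in $\nm\cdot_{-1}$. We multiply \eqref{erreq} by $A$ and use $A\Pi=A$ and \eqref{intertwine}. The result is
\[
y^{n+1}=G_\alpha My^n+Re^n+\tau\tilde r^n,
\]
where $R$ is negligible and $\tilde r^n$ obeys the same bound as $r^n$.

We pair this identity with the function $\frac12(N^{-1}+(N^{-1})^*)y^{n+1}$, which is a tame image of $y^{n+1}$. The Cauchy--Schwarz and Young inequalities for $q_n$ give
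\[
q_n(y^{n+1})\le q_n(G_\alpha My^n)+C\tau\big(\nm{e^n}_1\nm{e^{n+1}}+\nm{e^n}\nm{e^{n+1}}_1+\nm{\tilde r^n}_{-1}\nm{e^{n+1}}_1\big).
\]
Lemma~\ref{diss}, \eqref{equiv} and \eqref{smooth2} show that
\[
q_n(G_\alpha My^n)+c\tau\nm{e^{n+1}}_1^2\le\mathcal E_n+C\tau\nm{e^n}_1\nm{e^n}+C\tau^{1+2\sigma}.
\]
If $N_+$ is formed with $u^{n+1}$, then $N_+^{-1}-N^{-1}=N_+^{-1}L(u^{n+1}-u^n)\Lambda N^{-1}$. By \eqref{prod} and \eqref{c2},
\[
|\mathcal E_{n+1}-q_n(y^{n+1})|\le C\tau\nm{e^{n+1}}\nm{e^{n+1}}_1 .
\]
We add these three estimates and use $\nm{e^{n+1}}\le C(\nm{e^n}+\tau)$. With $X=\nm{e^n}_1+\nm{e^{n+1}}_1$ we obtain
\[
\mathcal E_{n+1}+c\tau\nm{e^{n+1}}_1^2\le\mathcal E_n+C\tau\big(\delta X^2+(\nm{e^n}+\mu^\sigma)X+\mu^{2\sigma}\big).
\]
Here $c$ and $C$ do not depend on $\delta$. Young's inequality gives the claim with $c_0=c/3$ for a sufficiently small $\delta=\delta_0$.
\end{proof}

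\begin{proof}[Proof of Theorem~\ref{main}]
The Bramble--Hilbert lemma and \eqref{c1} give $\nm{e^0}\le Ch^2$. By \eqref{sob} and \eqref{inv}, $\nm{e^0}_*\le Ch^{1/2}$ and $\tau\nm{e^0}_1^2\le C\tau h^2\le C\mu^2$. Hence \eqref{hyp} holds with $\delta=\delta_0$ for $n=0$ if $\mu$ is small.

Suppose that it holds for the indices $0,\dots,n$, and that $t_{n+1}\le T$. Then $m_h^{n+1}$ is well defined by Lemma~\ref{step}. We apply Lemma~\ref{local} and the discrete Gronwall inequality to $\mathcal E_j+c_0\tau\nm{e^j}_1^2$. This gives
\begin{equation}\label{gron}
\max_{j\le n+1}\nm{e^j}^2+\tau\sum_{j=0}^{n+1}\nm{e^j}_1^2\le C\mu^{2\sigma},
\end{equation}
with $C$ independent of $n$. By \eqref{smooth1} and \eqref{gron},
\begin{equation}\label{close}
\nm{e^{n+1}}_*+\mu^{-3/4}\big(\nm{e^{n+1}}+\tau\big)\le C\mu^{\sigma-3/4}.
\end{equation}
Since $\sigma>\frac34$, the right side is below $\delta_0$ once $\mu=\tau+h^2$ is below a threshold that does not depend on $n$. This closes the induction, and no relation between $\tau$ and $h$ has been used. By \eqref{c1} we may replace $e^n$ by $E^n$. Then \eqref{close} and the bound for $e^0$ give \eqref{mainsup}, and \eqref{gron} gives \eqref{mainL2}.
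\end{proof}

\section{Instability in the absence of damping}\label{sec:undamped}

We prove Theorem~\ref{unstable} by constructing an approximate eigenfunction of $\mathcal T$ with a classical WKB ansatz. In this section $\hbar=\sqrt\tau$ and $\nu=h/\hbar\le\nu_0$. Grid functions are complex, and the dot product is bilinear.

\begin{proof}[Proof of Theorem~\ref{unstable}]
\emph{Step 1: linearization.} We have $\Lambda e^{\ii x}=\lambda_0e^{\ii x}$ with $\lambda_0=\tau(1+\mathcal O(\tau))$. Choose $\cos\vartheta=\tau/(2\lambda_0)$. For $v=u$ we get $k=-\Lambda u+\tau f=-\lambda_0u$, so $d=0$ by \eqref{incr}. Thus $u$ is a fixed point. Differentiating the first equation in \eqref{reform} and the normalization gives
\[
\mathcal Te=\Pi(I+N^{-1}A\Lambda)e+\mathcal O(\tau\nm e),
\]
where all matrices are formed with $u$. For $\omega\in\mathbb C$, $|\omega|\le1$, put
\begin{align*}
W_\omega&=-\ii\big(e^{\ii\omega/2}L-e^{-\ii\omega/2}L^\top\big),\\
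\mathcal L_\omega z&=2\sin(\omega/2)\,z-W_\omega\Lambda z-\ii e^{-\ii\omega/2}A\Lambda\big((u\cdot z)u\big).
\end{align*}
Then $(1-e^{\ii\omega})Nz+A\Lambda\Pi z=-\ii e^{\ii\omega/2}\mathcal L_\omega z$. Applying $\Pi N^{-1}$ we find
\begin{equation}\label{quasi}
\nm{(\mathcal T-e^{\ii\omega})\Pi z}\le C\big(\nm{\mathcal L_\omega z}+\tau\nm z\big).
\end{equation}

\emph{Step 2: the action of $\Lambda$ on oscillating functions.} We have $Gv(x)=\sum_{j\in\mathbb Z}G_jv(x+jh)$, where $G_j\ge0$ and
\[
\sum_jG_je^{\ii j\nu\xi}=\big(1+4\nu^{-2}\sin^2(\nu\xi/2)\big)^{-1}=:1-\lambda(\xi).
\]
Differentiation at $\xi=0$ shows that $\sum_jG_j(1+|j\nu|^4)\le C$. Let $\theta$ be real, and let $a$ and $\theta'$ be bounded on $\R$ together with their derivatives. Then
\[
a(x+\hbar t)e^{\ii(\theta(x+\hbar t)-\theta(x))/\hbar}=e^{\ii\theta't}\big(a+\hbar ta'+\tfrac\ii2\hbar t^2\theta''a\big)+\mathcal O\big(\hbar^2(1+t^4)\big).
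\]
Summing over $t=j\nu$ with the weights $G_j$ gives
\begin{equation}\label{wkb}
\Lambda(ae^{\ii\theta/\hbar})=e^{\ii\theta/\hbar}\Big(\lambda(\theta')a-\ii\hbar\big(\beta a'+\tfrac12\beta'a\big)+\mathcal O(\hbar^2)\Big),\qquad\beta(x)=\lambda'(\theta'(x)).
\end{equation}

\emph{Step 3: phase and amplitude.} For real $\omega$ the matrix $W_\omega(x)$ is Hermitian, and $W_0=-\ii A$ has the eigenvalues $0$ and $\pm1$. Fix a small $\omega_0>0$, independent of $\tau$ and $h$. Then $W=W_{\omega_0}$ has a simple eigenvalue $\kappa(x)=1+\mathcal O(\omega_0)$ with a smooth periodic unit eigenvector $r(x)$. Since $\lambda(\xi)=\xi^2+\mathcal O(\xi^4)$, the equation
\[
\kappa\,\lambda(\theta')=2\sin(\omega_0/2)
\]
has a smooth periodic solution $\theta'$ close to $-\sqrt{\omega_0}$. For this solution $\beta\le-c<0$.

We set $\omega=\omega_0+\hbar\omega_1$ and $z=e^{\ii\theta/\hbar}(ar+\hbar z_1)$ with a scalar function $a$. By \eqref{wkb} and $Au=0$, the terms of order one in $\mathcal L_\omega z$ cancel. Those of order $\hbar$ cancel if
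\begin{multline*}
\lambda(\theta')(\kappa-W)z_1+\omega_1\big(\cos(\omega_0/2)-\lambda(\theta')\partial_\omega W\big)ar\\
+\ii W\big(\beta(ar)'+\tfrac12\beta'ar\big)-e^{-\ii\omega_0/2}\beta a\,(u\cdot r)Au'=0 .
\end{multline*}
This can be solved for $z_1\perp r$ if the product of the remaining terms with $\bar r$ vanishes, that is, if
\begin{equation}\label{transport}
\frac{a'}a=-\frac{\beta'}{2\beta}-\bar r\cdot r'+\frac{\ii\omega_1\rho}{\kappa\beta}-J,\qquad J=\frac{\ii e^{-\ii\omega_0/2}}{\kappa}(u\cdot r)(\bar r\cdot Au').
\end{equation}
Here $\rho=\cos(\omega_0/2)-\lambda(\theta')\,\bar r\cdot(\partial_\omega W)r=1+\mathcal O(\omega_0)$ is real.

Let $\varphi_0\in[0,2\pi)$ be congruent to $(\theta(2\pi)-\theta(0))/\hbar$ modulo $2\pi$. We choose $\omega_1\in\mathbb C$ such that the right side of the equation for $a$ has integral $-\ii\varphi_0$ over a period, and take $a(0)=1$. Then $z$ is $2\pi$-periodic. The number $\omega_1$ and the functions $\theta'$, $r$, $a^{\pm1}$ and $z_1$, with their derivatives, are bounded uniformly in $\tau$ and $h$, because they depend smoothly on $(\nu,\vartheta,\varphi_0)$ in a compact set. Hence $\nm{\mathcal L_\omega z}\le C\tau$. Since $\bar r\cdot r'$ is purely imaginary, the real part of the condition on $\omega_1$ reads
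\begin{equation}\label{growth}
\operatorname{Im}\omega_1\int_0^{2\pi}\frac\rho{\kappa\beta}\,dx=-\operatorname{Re}\int_0^{2\pi}J\,dx .
\end{equation}

\emph{Step 4: the growth rate.} We have $Lu=L^\top u=(0,u_1u_3,0)$, and therefore
\[
\kappa\,u\cdot r=u\cdot Wr=2\sin(\omega_0/2)\,u_1u_3r_2 .
\]
For $\omega_0=0$ we have $Ar=\ii r$, so that $\bar r\cdot Au'=\ii\,\bar r\cdot u'$ and $\operatorname{Re}(r\bar r^\top)=\frac12\Pi$. It follows that
\[
\operatorname{Re}\int_0^{2\pi}J\,dx=-\frac{\omega_0}2\int_0^{2\pi}u_1u_3u_2'\,dx+\mathcal O(\omega_0^2)=-\frac{\pi\omega_0}2\cos\vartheta\sin^2\vartheta+\mathcal O(\omega_0^2).
\]
This is negative if $\omega_0$ was chosen small enough. As $\beta<0$, \eqref{growth} gives $\operatorname{Im}\omega_1\le-c$. Thus $\zeta=e^{\ii\omega}$ satisfies $|\zeta|\ge1+c\hbar$.

Put $e=\Pi z$. Since $u\cdot r=\mathcal O(\omega_0)$, we have $\nm e\ge c$, and \eqref{quasi} gives $\nm{(\mathcal T-\zeta)e}\le C\tau\nm e$. Let $n=\lfloor T/\tau\rfloor$ and $\Theta=\max_{j\le n}\nm{\mathcal T^j}$. The identity
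\[
\zeta^ne=\mathcal T^ne-\sum_{j=0}^{n-1}\zeta^{n-1-j}\,\mathcal T^j(\mathcal T-\zeta)e
\]
yields
\[
1\le\Theta\Big(|\zeta|^{-n}+\frac{C\tau}{|\zeta|-1}\Big)\le\Theta\big(e^{-c/\hbar}+C\hbar\big).
\]
Hence $\Theta\ge c\tau^{-1/2}$. A real operator has the same $L^2$-norm on real and on complex functions, so the proof is complete.
\end{proof}

\appendix
\section{Proof of the mapping property of the stray field}

\begin{proof}[Proof of Lemma~\ref{stray}]
The operator $-\B_s$ consists of extension by zero, orthogonal projection onto gradient fields in $L^2(\R^3)^3$, and restriction to $\D$. So it is bounded and self-adjoint on $L^2(\D)^3$. By density it suffices to prove the $H^\gamma$-bound for smooth $m$. With $\Gamma(x)=-1/(4\pi|x|)$ and a sum over the six faces $\Sigma$ of $\D$,
\[
\phi=\Gamma*(1_\D\operatorname{div}m)-\sum_\Sigma\Gamma*\big((m\cdot\nu)\,\delta_\Sigma\big).
\]
On a Lipschitz domain, extension by zero is bounded on $H^s$ for $|s|<\frac12$, and differentiation maps $H^\gamma$ boundedly to $H^{\gamma-1}$ for $\frac12<\gamma<1$; see \cite[Section~1.4]{Gri}. Therefore $1_\D\operatorname{div}m$ is bounded in $H^{\gamma-1}(\R^3)$ by $C\nm m_{H^\gamma}$, and the volume potential satisfies the same bound in $H^{\gamma+1}(\D)$.

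By the trace theorem, the zero extension $\eta$ of $m\cdot\nu$ from $\Sigma$ to the plane containing $\Sigma$ satisfies $\nm\eta_{H^{\gamma-1/2}(\R^2)}\le C\nm m_{H^\gamma}$. Choose coordinates in which this plane is $\{x_3=0\}$ and $\D$ lies in a slab $\{0<x_3<\ell\}$. There the gradient of $\Gamma*(\eta\,\delta_{\{x_3=0\}})$ has the partial Fourier transform $\frac12(-\ii\xi/|\xi|,1)\,e^{-|\xi|x_3}\hat\eta(\xi)$. It is thus the Poisson extension of a function in $H^{\gamma-1/2}(\R^2)^3$, and its $H^\gamma$-norm on the slab is at most $C\nm m_{H^\gamma}$.
\end{proof}

\end{document}
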